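\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\ddd}{\mathcal{D}}
\newcommand{\eee}{\mathcal{E}}
\newcommand{\ppp}{\mathcal{P}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\llll}{\mathcal{L}}
\newcommand{\sspan}{\operatorname{span}}

\begin{document}

\title[Uniform factorization without bases]
{Complementably universal spaces and uniform factorization without bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the classes of separable Banach spaces which have a
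separable complementably universal space, and those which have a
separable reflexive one. For an analytic class of reflexive spaces we
prove a dichotomy: either some separable reflexive space is
complementably universal, or every complementably universal space has
density at least the continuum. We also prove that the compact operators
into a separable space $Y$ factor through one separable reflexive space
if and only if weakly compact operators approximate the identity of $Y$
uniformly on compact sets. Hence the uniform factorization of analytic
sets of weakly compact operators, proved by Beanland and Freeman for
certain range spaces, fails in general. It always holds for products of
three such operators.
\end{abstract}

\maketitle

\section{Introduction}

An operator $T:X\to Y$ \emph{factors through} a Banach space $Z$ if $T=VU$
for some bounded operators $U:X\to Z$ and $V:Z\to Y$. A set of operators
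factors through $Z$ if each of its members does. The identity of $X$
factors through $Z$ exactly when $X$ is isomorphic to a complemented
subspace of $Z$. If this is so for all $X$ in a class $\ccc$, then $Z$ is
called \emph{complementably universal} for $\ccc$; we do not require
$Z\in\ccc$. Pe{\l}czy\'nski \cite{P} and Kadec \cite{Ka} constructed
separable complementably universal spaces for the spaces with a basis and
for the separable spaces with the bounded approximation property. Johnson
and Szankowski showed that there is none for all separable spaces
\cite{JS1}, and later that the compact operators do not all factor through
one separable space \cite{JS2}.

By the theorem of Davis, Figiel, Johnson and Pe{\l}czy\'nski \cite{DFJP}, a
single weakly compact operator factors through a reflexive space.
Descriptive set theory has provided uniform versions of this theorem in the
presence of bases. Argyros and Dodos \cite{AD} proved that an analytic
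class of reflexive spaces with bases has a complementably universal
reflexive space with a basis. Beanland and Freeman \cite{BF} asked which
sets of weakly compact operators between two separable spaces factor
through one separable reflexive space. They proved that analytic sets do
when the range space has a shrinking basis or is isomorphic to $C(2^\nn)$.

For embeddings, the assumption of a basis was removed by Dodos and Ferenczi
\cite{DF}, who first embed the given spaces into spaces with bases. This
cannot work for complemented embeddings, since a complemented subspace
inherits the bounded approximation property. Our aim is to determine what
is true when no basis is available.

We say that $X$ is \emph{approximable through} a family $\ddd$ of Banach
spaces if there are $D_n\in\ddd$ and uniformly bounded operators
$U_n:X\to D_n$ and $V_n:D_n\to X$ with $V_nU_nx\to x$ for all $x\in X$. For
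separable $X$ and the family of finite dimensional spaces, this is the
bounded approximation property.

\begin{thm}\label{criterion}
Let $\ccc$ be a class of separable Banach spaces.
\begin{itemize}
\item[(a)] $\ccc$ has a separable complementably universal space if and
only if there is a countable $\ddd\subset\ccc$ such that every member of
$\ccc$ is approximable through $\ddd$.
\item[(b)] $\ccc$ has a separable reflexive complementably universal space
if and only if, in addition, the members of $\ccc$ embed into one separable
reflexive space.
\end{itemize}
\end{thm}

For analytic classes of reflexive spaces, the conclusion can fail only in
the strongest possible way.

\begin{thm}\label{dichotomy}
Let $\aaa$ be an analytic set of separable reflexive Banach spaces. Exactly
one of the following holds.
\begin{itemize}
\item[(a)] Some separable reflexive space is complementably universal for
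$\aaa$.
\item[(b)] There is a Borel set $\ppp\subset\aaa$ of cardinality
$2^{\aleph_0}$ such that, for every infinite cardinal $\kappa$, a Banach
space of density $\kappa$ contains complemented copies of at most $\kappa$
members of $\ppp$.
\end{itemize}
\end{thm}

The reflexive spaces in these theorems come from a factorization theorem
which needs no approximation property. In it, the domains of the operators
in $\aaa$ and the range spaces of those in $\bbb$ are separable and may
vary.

\begin{thm}\label{products}
Let $E$ and $F$ be separable Banach spaces. Let $\aaa$ be an analytic set
of weakly compact operators into $E$, and let $\bbb$ be an analytic set of
weakly compact operators defined on $F$. There is a separable reflexive
space through which $T_3T_2T_1$ factors for all $T_1\in\aaa$, all
$T_3\in\bbb$ and all weakly compact $T_2:E\to F$.
\end{thm}

Conversely, a set of operators between separable spaces which factors
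through a separable reflexive space $Z$ is contained in such a set of
products, with $E=F=Z$.

The examples of Johnson and Szankowski do not decide whether a hypothesis
on the range space is needed in \cite{BF}, since all operators into a fixed
separable $Y$ factor through the separable space $Y$. We find a different
obstruction. A space $Y$ has the \emph{compact approximation property}
(CAP) if its identity is a limit of compact operators, uniformly on compact
sets. Replacing compact operators by weakly compact operators gives the
\emph{weakly compact approximation property} (WCAP). This is not the
property studied in \cite{OT}, where the approximation is uniform on weakly
compact sets.

Let $C_1$ be Johnson's space \cite{J2}: the $\ell_1$-sum of a Banach--Mazur
dense sequence of finite dimensional spaces, each repeated infinitely
often. Let $\mathfrak d$ be the least cardinality of a cofinal subset of
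$\nn^\nn$ in the pointwise order, so that
$\aleph_1\le\mathfrak d\le2^{\aleph_0}$.

\begin{thm}\label{compact}
For a separable Banach space $Y$ the following are equivalent.
\begin{itemize}
\item[(a)] $Y$ has the WCAP.
\item[(b)] All compact operators into $Y$ factor through one separable
reflexive space.
\item[(c)] All compact operators from $C_1$ to $Y$ factor through one
reflexive space of density less than $\mathfrak d$.
\end{itemize}
For every separable $Y$, the compact operators into $Y$ factor through one
reflexive space of density at most $\mathfrak d$.
\end{thm}

\begin{thm}\label{range}
Let $Y$ be a separable Banach space. If $Y$ has the CAP, then every
analytic set of weakly compact operators into $Y$ factors through a
separable reflexive space. If $Y$ has the Dunford--Pettis property, the
converse holds as well, even for the single domain $C_1$.
\end{thm}

In particular, uniform factorization fails for some subspaces of $c_0$ and
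of $\ell_1$. For general $Y$ we show that the conclusion of Theorem
\ref{range} lies strictly between the CAP and the WCAP; we do not have an
intrinsic description of it in that generality.

Further classes of operators which factor uniformly, all defined in terms
of bases, were found by Antunes, Beanland and Braga \cite{ABB}. Beanland
and Causey \cite{BC} factored analytic sets of weakly compact operators
through \emph{subspaces} of one reflexive space, and Kurka \cite{Ku} proved
an isometric version of the Argyros--Dodos theorem. It is shown in
\cite[Theorem 8.1]{AA} that a single weakly compact operator into a
separable space with the bounded approximation property factors through a
reflexive space with a basis. Beanland and Braga \cite{BB} recently gave a
tree construction without bases, in order to study the class of spaces
containing a given space complementably. From \cite{AD} we take the plan of
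unfolding an analytic set along a tree and then interpolating. We replace
their tree bases by a separately continuous kernel.

\section{Preliminaries}

All Banach spaces are real, and $B_X$ is the closed unit ball of $X$. We
refer to \cite{Ke} for descriptive set theory. Let $SB$ be the standard
Borel space of closed subspaces of $C(2^\nn)$. Fix Borel maps
$d_k:SB\to C(2^\nn)$ such that $(d_k(X))_k$ is a dense sequence in $B_X$.
Fix also a weak$^*$ dense sequence $(\mu_k)$ in the ball of $C(2^\nn)^*$
which is closed under rational convex combinations, and put
$d_k^*(X)=\mu_k|_X$. By the Hahn--Banach theorem, $(d_k^*(X))_k$ is
weak$^*$ dense in $B_{X^*}$.

\begin{fact}\label{dense}
If $T:X\to Y$ is weakly compact, then $(Td_k(X))_k$ is norm dense in
$T^{**}(B_{X^{**}})$ and $(T^*d_k^*(Y))_k$ is norm dense in $T^*(B_{Y^*})$.
\end{fact}

Indeed, $T^{**}$ and $T^*$ are weak$^*$ to weak continuous. Thus both
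sequences are weakly dense, and their norm closures are convex.

As in \cite[Section 4]{BF}, an operator $T:X\to Y$ is coded by the triple
$(X,Y,(Td_k(X))_k)$. These triples form a standard Borel space $\llll$, and
analytic sets of operators are understood in this sense. On $\llll(X,Y)$ we
obtain the Borel structure of the strong operator topology. Evaluation and
composition of operators are Borel maps. So are $T\mapsto\|T\|$ and
$T\mapsto\|T^*d_k^*(Y)\|$, which are countable suprema.

We will use the following form of the change of topology theorem
\cite[Sections 13 and 14]{Ke}.

\begin{fact}\label{param}
Let $\aaa$ be a nonempty analytic subset of a standard Borel space, and let
$(f_n)$ be Borel maps from $\aaa$ to Polish spaces. There is a surjection
$\pi:\nn^\nn\to\aaa$ such that every $f_n\circ\pi$ is continuous.
\end{fact}

\begin{thm}[\cite{DFJP}]\label{dfjp}
Let $W$ be a relatively weakly compact subset of the unit ball of a
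separable Banach space $G$. There are a separable reflexive space $Z$ and
an injective contraction $J:Z\to G$ with $W\subset J(B_Z)$.
\end{thm}

To make $J$ a contraction, replace the norm of the interpolation space by
$\max\{\|z\|,\|Jz\|\}$. It follows that a weakly compact contraction into a
separable space is a product of two contractions through a separable
reflexive space.

\begin{thm}[\cite{LLN}]\label{lln}
If $Y$ has the CAP and $T:X\to Y$ is weakly compact, there is a net
$(S_\gamma)$ of compact operators on $Y$ which converges pointwise to the
identity and satisfies $\|S_\gamma T\|\le\|T\|$.
\end{thm}

Let $\tau_c$ be the topology of uniform convergence on compact sets. The
$\tau_c$-continuous functionals on $\llll(Y)$ have the form
$S\mapsto\sum_ny_n^*(Sy_n)$, where $y_n\to0$ and $\sum_n\|y_n^*\|<\infty$
\cite[Proposition 1.e.3]{LT1}. If $Y$ is separable, then $\tau_c$ is
separable and metrizable on each ball of $\llll(Y)$. Hence every subset of
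$\llll(Y)$ has a countable $\tau_c$-dense subset.

Our examples rely on the constructions of Davie \cite{Da} and Szankowski
\cite{Sz}. Part (b) below is contained in the proof of
\cite[Theorem 1.g.4]{LT2} for $1<p<2$.

\begin{thm}[\cite{Da,Sz}]\label{enflo}
The following hold.
\begin{itemize}
\item[(a)] Both $c_0$ and $\ell_1$ have subspaces without the CAP.
\item[(b)] There are a separable reflexive space $R$, a bounded
biorthogonal system $(z_j,z_j^*)_{j\ge2}$ in $R\times R^*$ and finite sets
$F_k\subset R$ with $\sum_k\max_{z\in F_k}\|z\|<\infty$, such that
$$\beta_k(S)=2^{-k}\sum_{2^k\le j<2^{k+1}}z_j^*(Sz_j)$$
satisfies $|\beta_{k+1}(S)-\beta_k(S)|\le\max_{z\in F_k}\|Sz\|$ for all
$S\in\llll(R)$ and $k\ge1$.
\end{itemize}
\end{thm}

\section{Parametrized Approximation}

The next definition plays the role of a shrinking and boundedly complete
basis. Given $T:X\to Y$, we write $x_k=d_k(X)$ and $y_k^*=d_k^*(Y)$
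throughout this section.

\begin{defn}
Let $R$ be a separable reflexive space. An \emph{$R$-approximation} is a
triple $(T,(U_n),(V_n))$, where $T:X\to Y$ is in $\llll$ and $U_n:X\to R$
and $V_n:R\to Y$ are contractions, such that the following hold.
\begin{itemize}
\item[(A1)] For all $k\le n$,
$$\|(V_nU_n-T)x_k\|\le\frac1n\quad\text{and}\quad
\|(V_nU_n-T)^*y_k^*\|\le\frac1n.$$
\item[(A2)] For all $x^{**}\in B_{X^{**}}$ and $y^*\in B_{Y^*}$,
$$\inf_k\limsup_n\|U_n^{**}(x^{**}-x_k)\|=0
=\inf_k\limsup_n\|V_n^*(y^*-y_k^*)\|.$$
\end{itemize}
\end{defn}

Note that (A1) is a Borel condition.

\begin{prop}\label{amalgam}
Let $R$ be a separable reflexive space and let $\eee$ be an analytic set of
$R$-approximations. There is a separable reflexive space through which $T$
factors whenever $(T,(U_n),(V_n))\in\eee$.
\end{prop}

\begin{proof}
We may assume that $\eee\ne\emptyset$. Give $B_R^\nn$ and $B_{R^*}^\nn$ the
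products of the weak topologies, which are compact and metrizable. To a
member of $\eee$ associate the points $a^k=(U_nx_k)_n$ and
$b^k=(V_n^*y_k^*)_n$ and the compact sets
\begin{align*}
K&=\overline{\{a^k:k\in\nn\}}=\{(U_n^{**}x^{**})_n:x^{**}\in B_{X^{**}}\},\\
L&=\overline{\{b^k:k\in\nn\}}=\{(V_n^*y^*)_n:y^*\in B_{Y^*}\}.
\end{align*}
These assignments are Borel. By Fact \ref{param}, we can index $\eee$ by
$\sigma\in\nn^\nn$ so that each of $a_n^k(\sigma)$ and $b_n^k(\sigma)$ is
norm continuous in $\sigma$, and $K_\sigma$ and $L_\sigma$ are continuous
in the Vietoris topology.

For $\alpha\in B_R^\nn$ and $\beta\in B_{R^*}^\nn$, put $[\alpha,\beta]_0=0$
and $[\alpha,\beta]_n=\beta_n(\alpha_n)$. By (A1),
\begin{equation}\label{cauchy}
\big|[\alpha,b^k(\sigma)]_m-[\alpha,b^k(\sigma)]_n\big|\le\frac2n
\qquad(\alpha\in K_\sigma,\ k\le n\le m),
\end{equation}
and by (A2),
\begin{equation}\label{approx}
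\inf_k\limsup_n\|\beta_n-b_n^k(\sigma)\|=0\qquad(\beta\in L_\sigma).
\end{equation}
Hence $[\alpha,\beta]_\infty=\lim_n[\alpha,\beta]_n$ exists on
$K_\sigma\times L_\sigma$, and \eqref{cauchy} holds also for $m=\infty$. The
analogues of \eqref{cauchy} and \eqref{approx} with the two variables
interchanged hold for the same reasons.

Let $\Sigma$ be the set of all finite and infinite sequences in $\nn$.
Identifying $s\in\Sigma$ with the set of its finite initial segments makes
$\Sigma$ a closed subset of the compact metrizable space $2^{\nn^{<\nn}}$.
The induced topology on $\nn^\nn$ is the usual one. Write $s\wedge t$ for
the longest common initial segment of $s$ and $t$.

For finite $s$, let $\nu(s)$ be the largest $n$ with $1\le n\le|s|$ such
that the maps $a_n^k$ and $b_n^k$, $k\le n$, have oscillation at most $1/n$
on the set of infinite extensions of $s$. Put $\nu(s)=0$ if there is no
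such $n$, and put $\nu(s)=\infty$ for infinite $s$. By continuity,
$\lim_m\nu(\sigma|m)=\infty$ for each $\sigma\in\nn^\nn$.

Define
$$P_0=\{(\sigma,\alpha):\sigma\in\nn^\nn,\ \alpha\in K_\sigma\},\qquad
Q_0=\{(\sigma,\beta):\sigma\in\nn^\nn,\ \beta\in L_\sigma\}.$$
Let $P$ and $Q$ be their closures in $\Sigma\times B_R^\nn$ and
$\Sigma\times B_{R^*}^\nn$. By Vietoris continuity, a point of $P$ whose
first coordinate is infinite lies in $P_0$, and likewise for $Q$. We can
therefore define $\Phi:P\times Q\to[-1,1]$ by
$$\Phi\big((s,\alpha),(t,\beta)\big)=[\alpha,\beta]_{\nu(s\wedge t)}.$$

\begin{claim}
The function $\Phi$ is separately continuous.
\end{claim}

\begin{proof}
By symmetry it suffices to treat the first variable. Fix
$q=(t,\beta)\in Q$. As $P_0$ is dense in the metrizable space $P$, it is
enough to prove that $\Phi(p_i,q)\to\Phi(p,q)$ whenever
$p_i=(\sigma_i,\alpha^i)\in P_0$ converges to $p=(s,\alpha)\in P$.

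If $s\wedge t$ is finite, then $\sigma_i\wedge t=s\wedge t$ for large $i$.
The conclusion follows because each coordinate of $\alpha^i$ converges
weakly.

Otherwise $s=t=\sigma\in\nn^\nn$. Then $n_i=\nu(\sigma_i\wedge\sigma)$ tends
to infinity, and $n_i=\infty$ only if $\sigma_i=\sigma$. Suppose first that
$\beta=b^k(\sigma)$, and fix $N\ge k$. When $n_i\ge N$, the definition of
$\nu$ and \eqref{cauchy} for $\sigma_i$ give
$$\big|[\alpha^i,b^k(\sigma)]_{n_i}-[\alpha^i,b^k(\sigma_i)]_N\big|
\le\frac1{n_i}+\frac2N.$$
Since $\alpha_N^i\to\alpha_N$ weakly and $b_N^k(\sigma_i)\to b_N^k(\sigma)$
in norm, the second bracket tends to $[\alpha,b^k(\sigma)]_N$. This number
is within $2/N$ of $\Phi(p,q)$. As $N$ is arbitrary,
$\Phi(p_i,q)\to\Phi(p,q)$.

For arbitrary $\beta\in L_\sigma$, it follows that for every $k$,
$$\limsup_i|\Phi(p_i,q)-\Phi(p,q)|\le2\limsup_n\|\beta_n-b_n^k(\sigma)\|.$$
Now apply \eqref{approx}.
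\end{proof}

By the claim and dominated convergence, $p\mapsto\Phi(p,\cdot)$ is
continuous from $P$ into $C(Q)$ with its weak topology. Its image $W$ is
thus a weakly compact subset of the unit ball of $C(Q)$. Let $G$ be the
closed span of $W$, which is separable, and let $J:Z\to G$ be given by
Theorem \ref{dfjp}.

Let $(T,(U_n),(V_n))\in\eee$ have index $\sigma$. The map
$$B_X\ni x\mapsto J^{-1}\Phi\big((\sigma,(U_nx)_n),\cdot\big)\in B_Z$$
is affine and vanishes at $0$, so it extends to a contraction $U:X\to Z$.
For $f\in G$, the function $y^*\mapsto f(\sigma,(V_n^*y^*)_n)$ is weak$^*$
continuous on $B_{Y^*}$. It is affine and vanishes at $0$, since this is
true for $f\in W$. By the Banach--Dieudonn\'e theorem it is evaluation at a
vector $Vf\in Y$, and $V:G\to Y$ is a linear contraction. Finally, by (A1),
$$y^*(VJUx)=\lim_ny^*(V_nU_nx)=y^*(Tx)\qquad(x\in B_X,\ y^*\in B_{Y^*}).$$
Thus $T=VJU$ factors through $Z$.
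\end{proof}

\begin{proof}[Proof of Theorem \ref{products}]
After scaling, all operators may be taken to be contractions. Let $\sss$ be
a countable strongly dense subset of the set of weakly compact contractions
from $E$ to $F$, closed under rational convex combinations. Applying
Theorem \ref{dfjp} and forming an $\ell_2$-sum, we obtain one separable
reflexive space $R$ and contractions $P_S:E\to R$ and $Q_S:R\to F$ with
$S=Q_SP_S$ for all $S\in\sss$.

Let $\eee$ consist of those triples
$$\big(T_3T_2T_1,\ (P_{S_n}T_1)_n,\ (T_3Q_{S_n})_n\big)$$
which satisfy (A1), where $T_1\in\aaa$, $T_3\in\bbb$, $T_2:E\to F$ is any
contraction and $(S_n)\in\sss^\nn$. This set is analytic. Its members
satisfy $\|U_n^{**}x^{**}\|\le\|T_1^{**}x^{**}\|$ and
$\|V_n^*y^*\|\le\|T_3^*y^*\|$, so (A2) follows from Fact \ref{dense}.

By Proposition \ref{amalgam}, it remains to show that $T=T_3T_2T_1$ occurs
in $\eee$ when $T_2$ is weakly compact. Choose $M_j\in\sss$ converging
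strongly to $T_2$. For each $k$ we have $(T_3M_jT_1-T)x_k\to0$ in norm. We
also have $(T_3M_jT_1-T)^*y_k^*\to0$ weakly, because $T_1^{**}$ takes its
values in $E$. For each $n$, Mazur's theorem in $Y^n\oplus(X^*)^n$ gives a
rational convex combination $S_n$ of the $M_j$ for which (A1) holds.
\end{proof}

We next prove the first assertion of Theorem \ref{range}.

\begin{prop}\label{cap}
If $Y$ is separable and has the CAP, then every analytic set $\aaa$ of
weakly compact operators into $Y$ factors through a separable reflexive
space.
\end{prop}

\begin{proof}
We may assume that $\aaa$ consists of contractions. Let $\sss$ be a
countable set of compact operators on $Y$ whose $\tau_c$-closure contains
the identity. Let $\mathcal H$ be the countable family of sets
$\operatorname{co}(\pm F)+\ee B_Y$, where $F$ is a nonempty finite subset of
a fixed countable dense subset of $Y$ and $\ee>0$ is rational.

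For $S\in\sss$, $H\in\mathcal H$ and $n\in\nn$, the sets $H$ and
$\overline{S(H)}+n^{-1}B_Y$ are unit balls of equivalent norms on $Y$, and
$S$ is a contraction from the first norm to the second. By Theorem
\ref{dfjp} and an $\ell_2$-sum, there is one separable reflexive space $R$
such that each $(S,H,n)$ admits a factorization $S=QP$ through $R$ with
\begin{equation}\label{PQ}
P(H)\subset B_R,\qquad Q(B_R)\subset\overline{S(H)}+n^{-1}B_Y.
\end{equation}

For $T:X\to Y$ in $\aaa$, put $|x|_m=\max\{\|x\|/m,\ m\|Tx\|\}$ and
$$W_T=\overline{\operatorname{co}}\,\{Tx:|x|_m\le1\text{ for some }m\in\nn\}
\subset B_Y.$$
For every $m$ we have $W_T\subset m\overline{T(B_X)}+m^{-1}B_Y$. Hence $W_T$
is weakly compact.

Let $\eee$ be the set of triples $(T/5,(U_n),(V_n))$, with $T\in\aaa$ and
with contractions $U_n:X\to R$ and $V_n:R\to Y$, which satisfy (A1) and
\begin{equation}\label{extra}
\|U_nx\|\le|x|_m,\qquad\operatorname{dist}(V_nr,W_T)\le\frac1n
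\end{equation}
for all $m,n\in\nn$, $x\in X$ and $r\in B_R$. These inequalities need only be
tested for $x=x_k$ and $r=d_k(R)$. Moreover, $W_T$ is the closed convex hull
of the vectors $qTx_k$ with $q$ rational and $|qx_k|_m\le1$ for some $m$.
Thus \eqref{extra} is a Borel condition, and $\eee$ is analytic.

We check (A2). Given $x^{**}\in B_{X^{**}}$, Goldstine's theorem and
convexity give a net in $B_X$ which converges weak$^*$ to $x^{**}$ and whose
image under $T$ converges in norm to $T^{**}x^{**}$. Therefore
$$\|U_n^{**}(x^{**}-x_k)\|\le\max\{2/m,\ m\|T^{**}x^{**}-Tx_k\|\}$$
for all $m,n,k$, and Fact \ref{dense} gives the first half of (A2). Also
$$\limsup_n\|V_n^*y^*\|\le\sup_{w\in W_T}|y^*(w)|\qquad(y^*\in Y^*).$$
The second half follows from Fact \ref{dense}, applied to the operator
which Theorem \ref{dfjp} associates with $W_T$.

It remains to show that $T/5$ occurs in $\eee$ for every $T\in\aaa$. Fix
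$n$. Apply Theorem \ref{dfjp} to $W_T$, and then Theorem \ref{lln} to the
resulting contraction, both in the equivalent norm on $Y$ whose unit ball
is $W_T+n^{-1}B_Y$. We obtain compact operators $S_\gamma$ which converge
pointwise to the identity and satisfy
$S_\gamma(W_T)\subset W_T+n^{-1}B_Y$. We now return to the original norm.
Since $(S_\gamma T-T)^*y_k^*\to0$ weakly, some convex combination $S_0$ of
the $S_\gamma$ satisfies
$$\|(S_0T-T)x_k\|\le\frac1n,\qquad\|(S_0T-T)^*y_k^*\|\le\frac1n
\qquad(k\le n).$$

The set $C=\overline{S_0(W_T)}$ is compact, convex and symmetric. Choose
$S\in\sss$ with $\|Sy-y\|\le1/n$ on $C$. Choose $\delta>0$ with
$\delta\|S\|\le1/n$, and then $H\in\mathcal H$ with
$C\subset H\subset C+\delta B_Y$. We have $S(H)\subset W_T+3n^{-1}B_Y$. If
$P$ and $Q$ are as in \eqref{PQ}, it follows that
$Q(B_R)\subset W_T+4n^{-1}B_Y$.

Put $U_n=PS_0T$ and $V_n=Q/5$. These operators satisfy \eqref{extra} and
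are contractions, as $|x|_1=\|x\|$. They satisfy (A1) for $T/5$, because
$\|SS_0T-S_0T\|\le1/n$. Proposition \ref{amalgam} completes the proof.
\end{proof}

\section{Collections of spaces}

In this section we prove Theorems \ref{criterion} and \ref{dichotomy}. We
first separate the question of reflexivity from that of complementation.

\begin{prop}\label{upgrade}
Let $E$ be a separable Banach space and let $\aaa\subset SB$ be an analytic
set of reflexive spaces. Some separable reflexive space is complementably
universal for those members of $\aaa$ which are isomorphic to complemented
subspaces of $E$.
\end{prop}

\begin{proof}
Apply Theorem \ref{products} with $F=E$ to the set of all operators from
members of $\aaa$ to $E$ and the set of all operators from $E$ to members of
$\aaa$. Suppose $X\in\aaa$ and $I_X=VU$ is a factorization through $E$. Then
$I_X=V(UV)U$, and $UV$ is weakly compact.
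\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}(a)]
We may assume that $\ccc\subset SB$. Suppose that $Z$ is separable and
complementably universal for $\ccc$. Choose factorizations $I_X=V_XU_X$
through $Z$ with $\|V_X\|\le1$, and let $\ccc_j=\{X\in\ccc:\|U_X\|\le j\}$.
As $Z^\nn$ is separable and metrizable, there is a countable
$\ddd_j\subset\ccc_j$ with the following property. For each $X\in\ccc_j$
there are $D_n\in\ddd_j$ such that $U_{D_n}d_k(D_n)\to U_Xd_k(X)$ for all
$k$. The operators $V_{D_n}U_X$ and $V_XU_{D_n}$ have norm at most $j$, and
$$\|V_{D_n}U_Xd_k(X)-d_k(D_n)\|\to0,\qquad
\|V_XU_{D_n}d_k(D_n)-d_k(X)\|\to0.$$
Hence $X$ is approximable through $\ddd=\bigcup_j\ddd_j$.

Conversely, suppose that $\ddd$ is given, and let $R$ be the $\ell_2$-sum of
its members. For each $X\in\ccc$ there are $j\in\nn$ and operators
$U_n^X:X\to R$ and $V_n^X:R\to X$ such that
$$\|U_n^X\|\le1,\qquad\|V_n^X\|\le j,\qquad
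\|V_n^XU_n^Xd_k(X)-d_k(X)\|\le\frac1n\quad(k\le n).$$
We may assume that $j$ does not depend on $X$, since we can take a direct
sum over $j$ at the end.

As $R$ is separable, there are countable partitions $\Pi_1,\Pi_2,\dots$ of
$\ccc$, each refining the preceding one, such that
$$\|U_m^Xd_k(X)-U_m^Yd_k(Y)\|\le\frac1n\qquad(k,m\le n)$$
whenever $X$ and $Y$ lie in the same cell of $\Pi_n$. Let
$n(X,Y)\in\{0,1,\dots,\infty\}$ be the number of these partitions in which
$X$ and $Y$ share a cell.

Define $S_{X,Y}:X\to Y$ as follows. If $n(X,Y)=0$, put $S_{X,Y}=0$. If
$n=n(X,Y)$ is finite and positive, put $S_{X,Y}=V_n^YU_n^X$. If
$n(X,Y)=\infty$, then $V_n^YU_n^Xd_k(X)\to d_k(Y)$ for every $k$, and we let
$S_{X,Y}$ be the pointwise limit of $V_n^YU_n^X$. Thus $\|S_{X,Y}\|\le j$,
$S_{X,X}=I_X$ and
\begin{equation}\label{near}
\|S_{X,Y}d_k(X)-d_k(Y)\|\le\frac{j+1}{n(X,Y)}\qquad(k\le n(X,Y)).
\end{equation}

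Define $J_X:X\to(\sum_{Y\in\ccc}Y)_{\ell_\infty}$ by $J_Xx=(S_{X,Y}x)_Y$, and
let $Z$ be the closed span of the ranges of these operators. The coordinate
map from $Z$ to $X$ is a left inverse of $J_X$. So $Z$ is complementably
universal for $\ccc$.

To see that $Z$ is separable, fix $k\le N$ and let $X$ and $X'$ share a cell
of $\Pi_N$. If $Y$ lies in that cell, then \eqref{near} gives
$$\|S_{X,Y}d_k(X)-S_{X',Y}d_k(X')\|\le\frac{2(j+1)}N.$$
If it does not, then $n(X,Y)=n(X',Y)<N$, and the same difference is at most
$j/N$ by the choice of $\Pi_N$. Hence $\{J_Xd_k(X):X\in\ccc\}$ is a countable
union of sets of diameter at most $2(j+1)/N$. As $N$ is arbitrary, this set
is separable for each $k$, and so is $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}(b)]
Necessity is clear. For sufficiency, the members of $SB$ which embed into a
fixed separable reflexive space form an analytic set \cite{Bos}. Apply
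Proposition \ref{upgrade} to this set and to the space given by (a).
\end{proof}

We turn to the dichotomy. Let $\aaa\subset SB$ be a nonempty analytic set of
reflexive spaces, and let $M=\sspan\{\mu_k:k\in\nn\}$. By Fact \ref{param} we
can write $\aaa=\{X_\sigma:\sigma\in\nn^\nn\}$ so that the maps
$$\sigma\mapsto d_k(X_\sigma)\quad(k\in\nn),\qquad
\sigma\mapsto\|\mu|_{X_\sigma}\|\quad(\mu\in M)$$
are continuous. For the second family it suffices to arrange this for
rational combinations of the $\mu_k$. In particular, $\sigma\mapsto X_\sigma$
is Borel.

Write $\sigma\sim_{j,n}\tau$ if there are operators $U:X_\sigma\to X_\tau$
and $V:X_\tau\to X_\sigma$ of norm at most $j$ such that for all $k\le n$,
$$\|Ud_k(X_\sigma)-d_k(X_\tau)\|\le\frac1n,\qquad
\|Vd_k(X_\tau)-d_k(X_\sigma)\|\le\frac1n.$$
This relation is symmetric, and it holds whenever $X_\sigma=X_\tau$.

\begin{lem}\label{closed}
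Each relation $\sim_{j,n}$ is closed in $\nn^\nn\times\nn^\nn$.
\end{lem}

\begin{proof}
Let $\sigma_i\to\sigma$ and $\tau_i\to\tau$, and let $U_i$ and $V_i$ witness
$\sigma_i\sim_{j,n}\tau_i$. Fix a free ultrafilter $\mathcal U$ on $\nn$.
Every $x\in X_\sigma$ is a norm limit of vectors $u_i\in X_{\sigma_i}$. For
$\mu\in M$ put $b(x,\mu)=\lim_{\mathcal U}\mu(U_iu_i)$. This does not depend
on the choice of $(u_i)$, it is bilinear, and
$$|b(x,\mu)|\le j\|x\|\lim_i\|\mu|_{X_{\tau_i}}\|=j\|x\|\,\|\mu|_{X_\tau}\|.$$
Since $X_\tau$ is reflexive, the restrictions of the members of $M$ are
dense in $X_\tau^*$, and there is $U:X_\sigma\to X_\tau$ with $\|U\|\le j$
and $\mu(Ux)=b(x,\mu)$. For $k\le n$, taking $u_i=d_k(X_{\sigma_i})$ gives
$$\big|\mu\big(Ud_k(X_\sigma)-d_k(X_\tau)\big)\big|
\le\frac1n\|\mu|_{X_\tau}\|\qquad(\mu\in M).$$
So $U$ is as required. The operator $V$ is obtained in the same way.
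\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
The alternatives clearly exclude each other. To show that one of them
holds, we use a variant of the perfect set game \cite[Section 21]{Ke}. Let
$s_0$ be the empty sequence. In round $k\ge1$, Player I plays $n_k\in\nn$ and
two finite proper extensions $s_k^0$ and $s_k^1$ of $s_{k-1}$ such that
$$\sigma\not\sim_{j,n_j}\tau\quad\text{whenever $j\le k$, $\sigma$ extends
$s_k^0$ and $\tau$ extends $s_k^1$.}$$
Player II then chooses $s_k\in\{s_k^0,s_k^1\}$. Player I wins if he can move
in every round. The game is closed, and hence determined.

Suppose that Player I has a winning strategy. Sending the choices of Player
II to $\bigcup_ks_k$ gives a continuous injection of $2^\nn$ into $\nn^\nn$.
Let $\Delta$ be its range. For each $j$, the first $j-1$ choices of Player II
divide $\Delta$ into finitely many pieces. On each piece $n_j$ is constant,
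and distinct points of the piece are not $\sim_{j,n_j}$-related. The case
$j=1$ shows that $\sigma\mapsto X_\sigma$ is injective on $\Delta$. Hence
$\ppp=\{X_\sigma:\sigma\in\Delta\}$ is a Borel set of cardinality
$2^{\aleph_0}$.

We now use a pigeonhole argument of the kind introduced in \cite{JS1}. Let
$Z$ have density $\kappa$, and suppose that for more than $\kappa$ points
$\sigma\in\Delta$ there is a factorization $I_{X_\sigma}=V_\sigma U_\sigma$
through $Z$. Normalize so that $\|V_\sigma\|\le1$. For some $j$, more than
$\kappa$ of these points satisfy $\|U_\sigma\|\le j$ and lie in one of the
pieces associated with $j$. Let $n$ be the value of $n_j$ on that piece. Two
distinct such points satisfy
$$\|U_\sigma d_k(X_\sigma)-U_\tau d_k(X_\tau)\|\le\frac1n\qquad(k\le n).$$
Then $V_\tau U_\sigma$ and $V_\sigma U_\tau$ witness $\sigma\sim_{j,n}\tau$, a
contradiction. So (b) holds.

Suppose instead that Player II has a winning strategy. Let $p$ be a position
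after $k-1$ rounds which is consistent with it, and let $n\in\nn$. Let
$N_{p,n}$ be the set of all $\sigma$ extending $s_{k-1}$ with the following
property: whatever legal move with $n_k=n$ Player I makes at $p$, the reply
of the strategy is not an initial segment of $\sigma$. Any two points
$\sigma,\tau\in N_{p,n}$ satisfy $\sigma\sim_{j,n_j}\tau$ for some $j\le k$,
where $n_k=n$. For otherwise, by Lemma \ref{closed}, long initial segments of
$\sigma$ and $\tau$ would form a legal move, and the strategy would choose
one of them. Let $D$ be a countable set which meets every nonempty
$N_{p,n}$.

We claim that for every $\sigma$ there is $j$ such that for every $n$ some
$\tau\in D$ satisfies $\sigma\sim_{j,n}\tau$. Suppose that this fails for
$\sigma$. For each $j$ choose $n_j$ such that $\sigma\not\sim_{j,n_j}\tau$ for
all $\tau\in D$. Let Player I play these integers. At a position $p$ so
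reached, with $s_{k-1}$ an initial segment of $\sigma$, we have
$\sigma\notin N_{p,n_k}$ by the choice of $D$. Player I therefore has a legal
move to which the strategy replies with an initial segment of $\sigma$.
Continuing in this way he wins, which is impossible.

If $U$ and $V$ witness $\sigma\sim_{j,n}\tau$, then
$\|VUd_k(X_\sigma)-d_k(X_\sigma)\|\le(j+1)/n$ for $k\le n$. Thus every member
of $\aaa$ is approximable through $\{X_\tau:\tau\in D\}$. Theorem
\ref{criterion}(a) and Proposition \ref{upgrade} now give (a).
\end{proof}

\section{Operators with a fixed range}

The following lemma allows us to work with a single domain. Its proof is
Johnson's argument from \cite{J2}.

\begin{lem}\label{lift}
Let $W\subset Y$ be closed, bounded, convex and symmetric, and let
$N\subset\sspan W$ be a linear subspace of countable dimension. There is
$T:C_1\to Y$ with $T(B_{C_1})\subset W$ and with the following property. If
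$T=VU$ is a factorization through $Z$ with $\|U\|\le1/2$, then there is a
linear map $L:N\to Z^{**}$ such that $V^{**}Ly=y$ for $y\in N$ and
$\|Ly\|\le1$ for $y\in N\cap W$.
\end{lem}

\begin{proof}
Write $N$ as an increasing union of finite dimensional spaces $N_m$, normed
by the gauge of $W$. Choose isomorphisms $u_m$ from the $N_m$ onto distinct
summands of $C_1$, with $\|u_m\|\le2$ and $\|u_m^{-1}\|\le1$. Let $T$ equal
$u_m^{-1}$ on these summands and $0$ on the others. Given $T=VU$, let $Ly$ be
the weak$^*$ limit of $(Uu_my)_m$ along a fixed free ultrafilter.
\end{proof}

\begin{prop}\label{necessary}
Let $Y$ be separable, and let $Z$ be a Banach space such that $Z^*$ has
density less than $\mathfrak d$. Suppose that every compact $T:C_1\to Y$ has
a factorization $T=VU$ through $Z$ with $V$ weakly compact. Then $Y$ has the
WCAP.
\end{prop}

\begin{proof}
Suppose not. Then there are $y_n\to0$ in $Y$ and $(y_n^*)\in\ell_1(Y^*)$ such
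that $\varphi(S)=\sum_ny_n^*(Sy_n)$ vanishes on the weakly compact operators
and $\varphi(I_Y)=1$. By adding terms with $y_n^*=0$, we may assume that
$N=\sspan\{y_n:n\in\nn\}$ is dense in $Y$. Put
$N_m=\sspan\{y_1,\dots,y_m\}$, with the norm of $Y$. For $g\in\nn^\nn$ define
the compact set
$$K_g=\overline{\operatorname{co}}\Big(\{\pm y_n:n\in\nn\}\cup
\bigcup_k2^{-k}B_{N_{g(k)}}\Big).$$
By Lemma \ref{lift}, there are a weakly compact $V_g:Z\to Y$ and a linear
$L_g:N\to Z^{**}$ such that $V_g^{**}L_g$ is the identity on $N$ and
$\|L_gy\|\le1$ on $N\cap K_g$.

Put $h_g=(V_g^*y_n^*)_n\in\ell_1(Z^*)$. We can divide $\nn^\nn$ into fewer
than $\mathfrak d$ classes on each of which $\|h_g-h_{g'}\|\le1/2$. By the
definition of $\mathfrak d$, some class is not pointwise bounded. Hence there
are $k$ and a sequence $(g_i)$ in one class with $g_i(k)\to\infty$.

For $y\in N$ we have $\|L_{g_i}y\|\le2^k\|y\|$ for all large $i$. Taking
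weak$^*$ limits along a free ultrafilter $\mathcal U$ and extending by
continuity, we obtain a bounded operator $L:Y\to Z^{**}$. Then
$S=V_{g_1}^{**}L$ is a weakly compact operator from $Y$ to $Y$. Since
$\|L_{g_i}y_n\|\le1$ for all $i$ and $n$,
$$\varphi(S)=\lim_{i,\mathcal U}\sum_n
\langle L_{g_i}y_n,V_{g_1}^*y_n^*\rangle.$$
On the other hand,
$\sum_n\langle L_{g_i}y_n,V_{g_i}^*y_n^*\rangle=\sum_ny_n^*(y_n)=1$ for every
$i$. Thus $|\varphi(S)-1|\le\sup_i\|h_{g_1}-h_{g_i}\|\le1/2$, which
contradicts $\varphi(S)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Clearly (b) implies (c). A reflexive space has the same density as its dual,
so (c) implies (a) by Proposition \ref{necessary}.

To deduce (b) from (a), we adapt the method of \cite{J1}. Let $\sss$ be a
countable additive group of weakly compact operators on $Y$ whose
$\tau_c$-closure contains the identity. Factor each $D\in\sss$ as $Q_DP_D$
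through a separable reflexive space $R_D$. Let $R_{D,m}$ be $R_D$ with the
norm $\max\{\|Q_Dr\|,\|r\|/m\}$. Let $Z$ be the $\ell_2$-sum of countably
infinitely many copies of each $R_{D,m}$.

Given a compact $T:X\to Y$, choose $D_n\in\sss$ with $T=\sum_nD_nT$ and
$\|D_nT\|=O(4^{-n})$. If $m_n$ is large enough, then
$P_{D_n}T:X\to R_{D_n,m_n}$ has norm $O(4^{-n})$, while $Q_{D_n}$ is a
contraction on $R_{D_n,m_n}$. The operators $x\mapsto(2^nP_{D_n}Tx)_n$ and
$(r_n)\mapsto\sum_n2^{-n}Q_{D_n}r_n$ factor $T$ through a complemented
subspace of $Z$.

For the last assertion, let $(e_i)$ be dense in $Y$. The compact sets
$$B_Y\cap\bigcap_k\bigcup_{i\le g(k)}(e_i+2^{-k}B_Y)\qquad(g\in\nn^\nn)$$
increase with $g$, and every compact subset of $B_Y$ lies in one of them.
Apply Theorem \ref{dfjp} to these sets, for $g$ in a cofinal family of
cardinality $\mathfrak d$, and take the $\ell_2$-sum.
\end{proof}

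\begin{proof}[Proof of Theorem \ref{range}]
The first assertion is Proposition \ref{cap}. For the converse, note that
the compact operators from $C_1$ to $Y$ form a Borel set, since compactness
of $T$ means that $(Td_k(C_1))_k$ is totally bounded. So $Y$ has the WCAP by
Theorem \ref{compact}. Given a compact $K\subset Y$ and $\ee>0$, choose a
weakly compact $S_1$ within $\ee$ of the identity on $K$, and a weakly
compact $S_2$ within $\ee$ of the identity on $S_1(K)$. Then $S_2S_1$ is
within $2\ee$ of the identity on $K$, and it is compact by the
Dunford--Pettis property.
\end{proof}

\section{Applications}

We begin with two consequences of Theorem \ref{criterion}. Let $Sz$ denote
the Szlenk index. By \cite{DF,OSZ}, a class of separable reflexive spaces
$X$ embeds into one separable reflexive space exactly when the indices
$Sz(X)$ and $Sz(X^*)$ have a common countable bound. This gives an
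intrinsic form of part (b).

\begin{cor}
A class $\ccc$ of separable reflexive spaces has a separable reflexive
complementably universal space if and only if
$$\sup_{X\in\ccc}\max\{Sz(X),Sz(X^*)\}<\omega_1$$
and all members of $\ccc$ are approximable through one countable subclass.
\end{cor}

\begin{cor}
A class of separable Banach spaces has a separable complementably universal
space if and only if each subclass of cardinality at most $\aleph_1$ has
one.
\end{cor}

\begin{proof}
If the class has none, then Theorem \ref{criterion}(a) lets us choose
members $X_\alpha$, $\alpha<\omega_1$, such that $X_\alpha$ is not
approximable through $\{X_\beta:\beta<\alpha\}$. By the same theorem,
$\{X_\alpha:\alpha<\omega_1\}$ has none.
\end{proof}

Subspaces of $c_0$ have the Dunford--Pettis property. Thus Theorems
\ref{range} and \ref{enflo}(a) show that the shrinking basis in
\cite[Theorem 1]{BF} cannot be replaced by a separable dual, even if the
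factoring space is not required to have a basis. The next example rules out
general versions of both Theorems 1 and 2 of \cite{BF}.

\begin{prop}
There is a separable Banach space $X$ such that the set of all weakly
compact operators on $X$ is Borel, but does not factor through any Banach
space with separable dual.
\end{prop}

\begin{proof}
Let $Y\subset\ell_1$ fail the CAP and put $X=C_1\oplus Y$. Since $X$ has the
Schur property, its weakly compact operators are compact and form a Borel
set. For the same reason, $Y$ fails the WCAP. Suppose that the compact
operators on $X$ factor through $Z$ and that $Z^*$ is separable. Then the
compact operators from $C_1$ to $Y$ factor through $Z$. Bounded sequences in
$Z$ have weakly Cauchy subsequences, so every operator from $Z$ to $Y$ is
compact. This contradicts Proposition \ref{necessary}.
\end{proof}

A separable reflexive space without the CAP satisfies the conclusion of
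Theorem \ref{range} trivially. We finish by showing that the WCAP does not
imply that conclusion.

\begin{prop}
There are a separable space $Y$ with the WCAP and an analytic set of weakly
compact operators from $C_1$ to $Y$ which does not factor through any
separable reflexive space.
\end{prop}

\begin{proof}
We use the notation of Theorem \ref{enflo}(b). Choose $w_k>0$ with
$\sum_kw_k\le1/2$ and $w_k^{-1}\max_{z\in F_k}\|z\|\to0$. Enumerating the
sets $w_k^{-1}F_k$, together with large multiples of $z_2$ and $z_3$, we get
a null sequence $(c_i)$ in $R$ such that
\begin{equation}\label{trace}
|\beta_k(S)|\le\sup_i\|Sc_i\|\qquad(k\in\nn).
\end{equation}
This holds for every linear $S:R\to R$, continuous or not, since for each
$k$ only finitely many vectors are used. Choose $\lambda_i\ge1$ with
$\lambda_i\to\infty$ and $\lambda_ic_i\to0$.

Enumerate the nodes of the binary tree as $(t_k)_{k\ge1}$, and put
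$t(j)=t_k$ when $2^k\le j<2^{k+1}$. Let $Y$ be the completion of the space of
finitely supported sequences $y=(y_m)$ in $R$ under the norm
$$\|y\|=\max\Big\{\sup_m\|y_m\|,\ \sup\sum_{m\in I}|z_{j_m}^*(y_m)|\Big\}.$$
The second supremum is over finite sets $I$ and indices $j_m$ such that the
nodes $t(j_m)$, $m\in I$, are pairwise incomparable. Let $\iota_m:R\to Y$ and
$\pi_m:Y\to R$ be the coordinate maps. The partial sum projections are
contractions with reflexive ranges, so $Y$ has the WCAP.

For $\sigma\in2^\nn$, let $N_\sigma$ be the linear span and $W_\sigma$ the
closed absolutely convex hull of
$$\{m^{-1}\lambda_i\iota_mc_i:i,m\in\nn\}\cup
\{\iota_mz_j:m\in\nn,\ t(j)\prec\sigma\}.$$
The first set is relatively compact. A sequence from the second set with
fixed $m$ lies in a reflexive subspace. A sequence with distinct values of
$m$ is dominated by the basis of $c_0$, by biorthogonality, and so is weakly
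null. Hence $W_\sigma$ is weakly compact. The map $\sigma\mapsto W_\sigma$ is
Borel, so the set of $T:C_1\to Y$ with $T(B_{C_1})\subset W_\sigma$ for some
$\sigma$ is analytic.

Suppose that this set factors through a separable reflexive space $Z$. Lemma
\ref{lift} gives operators $V_\sigma:Z\to Y$ and linear maps
$L_\sigma:N_\sigma\to Z$ such that $V_\sigma L_\sigma$ is the identity on
$N_\sigma$ and $L_\sigma(N_\sigma\cap W_\sigma)\subset B_Z$. The sequences
$h_m(\sigma)=(L_\sigma\iota_mc_i)_i$ belong to $c_0(Z)$. Since $c_0(Z)^\nn$ is
separable and metrizable, there are $\sigma$ and distinct points $\sigma_m$
such that
$$\|V_\sigma\|\,\|h_m(\sigma_m)-h_m(\sigma)\|\le\frac12\qquad(m\in\nn).$$

Extend $\pi_mV_\sigma L_{\sigma_m}\iota_m$ from its domain to a linear map
$S_m:R\to R$. Then $\|S_mc_i-c_i\|\le1/2$ for all $i$, and \eqref{trace}
gives $\beta_k(S_m)\ge1/2$ for all $k$. Choose an infinite $I\subset\nn$ and
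pairwise incomparable nodes $t_{k_m}\prec\sigma_m$, $m\in I$. For $m\in I$
choose $j_m$ with $t(j_m)=t_{k_m}$ and $z_{j_m}^*(S_mz_{j_m})\ge1/2$.

The formula $\Lambda y=(z_{j_m}^*(y_m))_{m\in I}$ defines a contraction from
$Y$ to $\ell_1(I)$. The vectors $u_m=L_{\sigma_m}\iota_mz_{j_m}$ lie in $B_Z$,
and the $m$-th coordinate of $\Lambda V_\sigma u_m$ is at least $1/2$. So
$\Lambda V_\sigma$ is a noncompact operator from a reflexive space to
$\ell_1$, which is impossible.
\end{proof}

\end{document}
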